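\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Ds}{D_{\downarrow}}
\newcommand{\prop}[1]{$\langle#1\rangle$}
\renewcommand{\thesection}{\S\arabic{section}}

\title{Entropy Generation in Erasure and\\ the Second Law for a Finite Reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishioka and Fuchikami argued that deleting a bit of unknown value generates the entropy $k\ln2$. A finite reservoir generates more. For $n$ non-interacting qubits, the best stated bounds on the least excess are $k/(3n)$ and about $\pi^2k/(8n)$. We prove that it equals $k[A/n+(B+o(1))\ln n/n^2]$. The constant $A=0.5469\ldots$ is fixed by the peak of the heat capacity of a qubit. The constant $B>0$ is the value of a linear program and measures the cost of the discreteness of the spectrum. It arises from a lower bound on entropy generation in terms of the spectral form factor, valid for every finite reservoir. We also show that a non-critical reservoir of heat capacity $C$, enlarged by $O(\ln^2n)$ qubits and a copy of the memory, attains the least entropy generation $\Delta^2/(2C)+O(n^{-2})$, in units of $k$, for a change of the memory that lowers its entropy by $\Delta$.
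\end{abstract}

\section{Introduction}

In 1961 Landauer \cite{L} argued that

\medskip
[ L ] resetting a bit releases at least $kT\ln2$ of heat.

\medskip\noindent
Ishioka and Fuchikami \cite{IF} moved the emphasis from heat to entropy. They assign no entropy to the value stored in a memory, and conclude that

\medskip
[ IF ] an agent who deletes a bit without knowing it generates the entropy $k\ln2$.

\medskip\noindent
Reeb and Wolf \cite{RW} proved that a finite reservoir cannot reach this limit. For the standard reservoir of $n$ non-interacting qubits, Lipka-Bartosik and Perarnau-Llobet \cite{LP} summarize what is known as follows:

\medskip
[ LP ] the least excess lies between $k/(3n)$ and about $\pi^2k/(8n)$.

\medskip\noindent
The upper value is that of the best protocol in which the memory meets the qubits one at a time \cite{T}. Such protocols have recently been improved for qudits, but not for qubits \cite{MS}. An excess of order $n^{-2}$ requires interactions in the reservoir \cite{LP}. Our main result closes the gap in [ LP ] and gives the next term as well:

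\medskip
[ N ] the least entropy generated by deleting an unknown bit with $n$ non-interacting qubits is
\[
k\Big[\ln2+\frac An+(B+o(1))\frac{\ln n}{n^2}\Big],\qquad A=0.5469\ldots,\quad 0<B<0.53 .
\]

The lower bound $A/n$, to leading order, is implicit in \cite{RW,RW2,LP}. The closest result on attainability is due to Richens, Alhambra and Masanes \cite{RAM}. They replace the reservoir by a continuous density of states in the Gaussian approximation, and find the excess $(\ln2)^2/(2C)$ for erasure, where $C$ is the heat capacity. That approximation does not settle the question for an actual spectrum. We shall see that $n$ identical qubits of maximal heat capacity have an excess above $0.15\,k$, however large $n$ is. The level spacings must be spread out, this costs heat capacity, and the logarithmic term is the exact price.

Several of our tools are borrowed. Sorting eigenvalues is the usual way to optimize erasure \cite{MMO,LP}. Tajima and Hayashi \cite{TH} combined sorting with sharp large-deviation estimates for heat engines with identical particles, where lattice spectra also behave differently. Comparing unitary orbits through eigenvalue counting functions goes back to \cite{HS}. Comparison with a reheated Gibbs state is Csisz\'ar's Pythagorean identity \cite{Cs}, used for lower bounds in \cite{RW,LP}.

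We first fix the model and the constants. We then show how a discrete spectrum obstructs reversibility and how the obstruction can be removed. Finally we derive the second law for a finite reservoir, and [ N ] from it.

\section{Thermodynamics of erasure with a finite reservoir}

\subsection{Memory and reservoir}

We put $k=T=1$ and use the model of \cite{RW}. A memory of fixed dimension $m$ starts in a state $\rho$. A finite-dimensional reservoir with Hamiltonian $H$ starts in $\tau=e^{-H}/\tr e^{-H}$. A process is any unitary $U$ on the pair. Let $\Gamma=U(\rho\otimes\tau)U^\dagger$, and let $\rho'$ be the final state of the memory. Write $Q$ for the energy gained by the reservoir, $\Delta=S(\rho)-S(\rho')$, and $D$ for relative entropy. The entropy generation is \cite{ELV,RW}
\begin{equation}\label{sigma}
\Sigma=Q-\Delta=D(\Gamma\,\|\,\rho'\otimes\tau).
\end{equation}

For a state $\alpha$ with eigenvalues $\alpha_1\ge\alpha_2\ge\cdots$, define
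\[
\Phi_\alpha(z)=\sum_{\alpha_r>0}\alpha_r^{1-z},\qquad L_\alpha=\ln\Phi_\alpha,\qquad
\Ds(\alpha\|\alpha')=\sum_r\alpha_r\ln\frac{\alpha_r}{\alpha'_r}.
\]
The function $L_\alpha$ is additive under tensor products, with $L_\alpha(0)=0$ and $L_\alpha'(0)=S(\alpha)$. The heat capacity of the reservoir is $C=L_\tau''(0)$, and its spectral form factor is
\[
K(t)=|\Phi_\tau(it)|^2=|\tr\tau e^{itH}|^2 .
\]
If $\alpha$ has dimension $m$, then $|\Phi_\alpha|\le\sqrt m$ on $|z|\le1/2$. The Schwarz lemma gives $|\Phi_\alpha(z)-1|\le2(\sqrt m+1)|z|$ there, so
\begin{equation}\label{small}
|L_\alpha(z)|\le1\qquad\text{for }|z|\le1/(4\sqrt m+4).
\end{equation}
Throughout, $P=\rho\otimes\tau$ and $P'=\rho'\otimes\tau$.

\subsubsection{``Sorting process''}

The state $\Gamma$ has the eigenvalues of $P$. By von Neumann's trace inequality, $-\tr\Gamma\ln P'\ge-\sum_rP_r\ln P'_r$. Hence every process obeys
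\begin{equation}\label{sort}
\Sigma\ge\Ds(P\|P').
\end{equation}
For a prescribed $\rho'$ of full rank, equality can be reached by adding to the reservoir a copy of the memory with Hamiltonian $-\ln\rho'$. First map the $r$th eigenvector of $P$ to the $r$th eigenvector of $P'$, for every $r$. Then swap the memory with the copy. The memory ends exactly in $\rho'$, and \eqref{sigma} gives $\Sigma=\Ds(P\|P')$. We call this the sorting process.

\subsubsection{``Blind-deleting process''}

Let a qubit memory hold $|0\rangle$ or $|1\rangle$. An agent who does not know which must use the same $U$ for both. For the content $|v\rangle$ the entropy generated is $Q_v+S(\rho'_v)$, since the initial entropy is zero. This is the accounting of [ IF ], applied to deletion followed by the writing of $0$. Define
\[
S_{\rm g}(n,\varepsilon)=\inf\,\max_{v=0,1}\,[Q_v+S(\rho'_v)].
\]
The infimum is over all reservoirs of $n$ non-interacting qubits, with arbitrary gaps, and all $U$ with $\langle1|\rho'_v|1\rangle\le\varepsilon$ for both $v$.

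This problem reduces to that of the input $\rho=\mathbf 1/2$. Heat is linear in the input, so
\begin{equation}\label{blind}
\max_v\,[Q_v+S(\rho'_v)]\ge\tfrac12(Q_0+Q_1)=\Delta+\Sigma ,
\end{equation}
where $\Delta$ and $\Sigma$ refer to that input. Conversely, the agent may begin by swapping the memory with a reservoir qubit of zero gap. This step is the ``unifying process'' of \cite{IF}: it releases no heat and leaves the memory in $\mathbf 1/2$. Any subsequent process on the other qubits then generates exactly $\ln2+\Sigma$ in total, for either content.

\subsection{A reservoir of qubits}

A qubit of gap $\omega\ge0$ has heat capacity $c(\omega)=(\omega/2)^2\sech^2(\omega/2)$. The function $\ln c$ is strictly concave. Its maximum lies at the root of $\omega\tanh(\omega/2)=2$, where $(\ln c)''=-1/2$. Put
\[
\omega_*=2.3993\ldots,\qquad c_*=c(\omega_*)=0.4392\ldots,\qquad t_*=2\pi/\omega_* ,
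\]
\[
d(\omega)=c_*-c(\omega),\qquad
g_j(\omega)=-\ln\Big[1-\sech^2\frac\omega2\,\sin^2\frac{\pi j\omega}{\omega_*}\Big].
\]
For qubits with gaps $\omega_1,\dots,\omega_n$,
\begin{equation}\label{dg}
nc_*-C=\sum_id(\omega_i),\qquad K(jt_*)=\exp\Big[-\sum_ig_j(\omega_i)\Big].
\end{equation}
Thus detuning a qubit from $\omega_*$ costs heat capacity but damps the revivals of $K$. The best exchange rate between the two is
\[
\lambda=\sup_J\lambda_J,\qquad
\lambda_J=\inf\Big\{\sum_\omega\nu(\omega)d(\omega):\ \sum_\omega\nu(\omega)g_j(\omega)\ge1\ \text{ for }1\le j\le J\Big\},
\]
where $\nu\ge0$ has finite support in $[0,\infty)$. The constants of [ N ] are
\begin{equation}\label{AB}
A=\frac{(\ln2)^2}{2c_*},\qquad B=\lambda\,\frac{(\ln2)^2}{c_*^2}.
\end{equation}

The function $d(\omega)$ is bounded below by a positive multiple of $\min\{1,(\omega-\omega_*)^2\}$. The function $g_1$ is bounded and vanishes quadratically at $\omega_*$. Hence $\lambda\ge\lambda_1>0$.

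As $\omega\to\omega_*$ we have $g_j/d\to16\pi^2j^2/\omega_*^4$. One extra atom of $\nu$ near $\omega_*$ therefore meets any finite set of constraints with $j>J$, and
\begin{equation}\label{lam}
\lambda_J\le\lambda\le\lambda_J+\frac{\omega_*^4}{16\pi^2(J+1)^2}.
\end{equation}
Taking $J=0$ and $\lambda_0=0$ gives $B<0.53$.

\section{Discreteness of the spectrum}

\subsection{The form factor}

Our first proposition holds for every finite reservoir, interacting or not.

\medskip
\prop1 For every process and every real $t$,
\[
\Sigma\ge K(t)\,\frac{|\Phi_\rho(it)-\Phi_{\rho'}(it)|^2}{2(1+t^2)} .
\]

\medskip
To prove it, note that $y\mapsto y^{1-it}$ has Lipschitz constant $\sqrt{1+t^2}$ on $[0,1]$. For two states of equal dimension this gives $|\Phi_\alpha(it)-\Phi_{\alpha'}(it)|\le\sqrt{1+t^2}\sum_r|\alpha_r-\alpha'_r|$. Pinsker's inequality then yields
\begin{equation}\label{ff}
\Ds(\alpha\|\alpha')\ge\frac{|\Phi_\alpha(it)-\Phi_{\alpha'}(it)|^2}{2(1+t^2)} .
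\end{equation}
Apply this to $P$ and $P'$ and use \eqref{sort}. \hfill$\square$

\medskip
If all level differences are multiples of $\omega$, then $K(2\pi/\omega)=1$. Resetting $\rho=\mathbf 1/2$, for which $\Phi_\rho(it)=2^{it}$, with vanishing error therefore requires
\[
\Sigma\ge\frac{2\sin^2(\pi\ln2/\omega)}{1+4\pi^2/\omega^2}-o(1),
\]
whatever the size of the reservoir. At $\omega=\omega_*$ the fraction exceeds $0.15$.

\subsection{A vernier}

The revivals can be suppressed by a small number of particles. Consider a particle with a non-degenerate ground level and one excited level, possibly degenerate, at height $\omega$. For real $\xi$ and $t$ it satisfies
\begin{equation}\label{one}
|\Phi(\xi+it)/\Phi(\xi)|^2=1-4p(1-p)\sin^2(\omega t/2),
\end{equation}
where $p$ is its excitation probability at inverse temperature $1-\xi$.

Fix $\omega_0>0$ and an integer $l_0\ge1$, and let $M=\lceil\mu\ln n\rceil$. A \emph{vernier} consists of $M$ such particles of gap $\omega_0$, and $M$ of each gap
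\[
\omega_0(1+2^{-l}),\qquad l_0\le l\le\lceil\log_2(2\omega_0n^2)\rceil .
\]
It has $O(\ln^2n)$ particles. If the constant $\mu$ is large enough, independently of $l_0$, then every reservoir containing the vernier obeys
\begin{equation}\label{vern}
|\Phi_\tau(\xi+it)|\le n^{-2}\Phi_\tau(\xi)\qquad\text{for }|\xi|\le\tfrac12,\quad 2^{l_0-1}\pi/\omega_0<t\le2n^2 .
\end{equation}

Indeed, choose $l$ with $\pi/2<2^{-l}\omega_0t\le\pi$. The angles $\omega t/2$ for the gaps $\omega_0$ and $\omega_0(1+2^{-l})$ differ by an amount in $(\pi/4,\pi/2]$. Since $|\sin u|+|\sin u'|\ge|\sin(u-u')|$, one of them has $\sin^2\ge1/8$. For $M$ particles the factor \eqref{one} is thus at most a constant less than one. The rest of the reservoir contributes a factor at most one, and \eqref{vern} follows.

When $l_0=1$, the range in \eqref{vern} extends down to any fixed positive $t$ after increasing $\mu$. For $t\le\pi/\omega_0$ one uses the particles of gap $\omega_0$.

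\section{Decrease of entropy and the second law}

Consider reservoirs indexed by a size $n$. We call them \emph{non-critical} if there are positive constants $z_0,\gamma,\kappa$ such that
\begin{itemize}
\item[(R1)] $\Phi_\tau$ has no zero in $|z|\le z_0$, and $|L_\tau|\le\gamma n$ there;
\item[(R2)] $C\ge\kappa n$, and the eigenvalues of $\tau$ are at least $\exp(-n^\gamma)$.
\end{itemize}
Condition (R1) says that the partition function has no complex zeros near the working temperature and that its logarithm is extensive. By \eqref{small}, it holds for $n$ independent particles of bounded dimension, uniformly in their Hamiltonians.

We shrink $z_0$ so that \eqref{small} applies to the memory on $|z|\le z_0$. By Cauchy's estimates, each derivative of $L_\tau$ is $O(n)$ on $|z|\le z_0/2$. So there is a constant $t_0\in(0,z_0/8)$, depending only on $z_0,\gamma,\kappa$, with
\begin{equation}\label{t0}
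|L_\tau''(z)-C|\le C/2\qquad\text{for }|z|\le2t_0 .
\end{equation}
We call the reservoirs \emph{non-resonant} if, uniformly for $|\xi|\le n^{-1/3}$,
\begin{itemize}
\item[(R3)] $\displaystyle\int_{t_0/2}^{2n^2}\frac{|\Phi_\tau(\xi+it)|}{\Phi_\tau(\xi)}\,\frac{dt}t=O(n^{-3/2})$.
\end{itemize}
We now state three propositions and prove each in turn. The error terms are uniform in $\rho$ and $\rho'$.

\bigskip
\prop2 For non-critical reservoirs, every process has $\Sigma\ge\Delta^2/(2C)-O(n^{-2})$. If they are also non-resonant, and the eigenvalues of $\rho'$ are at least $\exp(-n^\gamma)$, then the sorting process has
\[
\Sigma=\frac{\Delta^2}{2C}+O(n^{-2}).
\]
Any non-critical reservoir becomes non-resonant when $O(\ln^2n)$ suitable qubits are added.

\medskip
For the last sentence, add a vernier with $l_0=1$. It changes $L_\tau$ by $o(n)$ near $0$, so $t_0$ can be fixed before $\mu$. By \eqref{vern}, the integral in (R3) is then $O(n^{-2}\ln n)$. The rest of the proof has four steps.

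\medskip\noindent\emph{Step 1: reheating.}
For real $\theta=O(1/n)$ let $G=(P')^{1-\theta}/\Phi_{P'}(\theta)$. Its eigenvalues are ordered like those of $P'$. Substituting $\ln G_r=(1-\theta)\ln P'_r-L_{P'}(\theta)$ gives
\[
(1-\theta)\Ds(P\|P')=\theta S(P)-L_{P'}(\theta)+\Ds(P\|G).
\]
By (R1), $L_{P'}(\theta)=\theta S(P')+C\theta^2/2+O(n^{-2})$. Also $S(P)-S(P')=\Delta$. Hence, using (R1) alone,
\begin{equation}\label{pyth}
\Ds(P\|P')=\theta\Delta-\frac{C\theta^2}2+\frac{\Ds(P\|G)}{1-\theta}+O(n^{-2}).
\end{equation}
For the rest of this proof take $\theta=\Delta/C$. The lower bound follows from \eqref{sort} and $\Ds(P\|G)\ge0$. It remains to show that $\Ds(P\|G)=O(n^{-2})$ under the further hypotheses.

\medskip\noindent\emph{Step 2: the two generating functions are close.}
We have
\begin{equation}\label{PhiG}
\Phi_G(z)=\Phi_{P'}\big(\theta+(1-\theta)z\big)\big/\Phi_{P'}(\theta)^{1-z}.
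\end{equation}
Differentiating gives
\[
L_G'(0)=(1-\theta)L'_{P'}(\theta)+L_{P'}(\theta)=S(P')+\theta C+O(1/n)=L_P'(0)+O(1/n).
\]
For $|z|\le2t_0$ it also gives
\[
L_G''(z)=(1-\theta)^2L''_{P'}\big(\theta+(1-\theta)z\big)=L_P''(z)+O(1),
\]
because $L_\tau''$ and $L_\tau'''$ are $O(n)$ and the memory contributes $O(1)$. Therefore
\begin{equation}\label{close}
L_G(z)-L_P(z)=O(|z|/n+|z|^2)\qquad\text{for }|z|\le2t_0 .
\end{equation}

\medskip\noindent\emph{Step 3: the two counting functions are close.}
Let $N_\alpha(s)$ be the number of eigenvalues of $\alpha$ that are at least $e^{-s}$. Let $\eta$ be the sum of two independent variables uniform on $[-1/n,1/n]$, and put $\tilde N_\alpha(s)=\mathbb E\,N_\alpha(s-\eta)$. Then
\begin{equation}\label{sand}
\tilde N_\alpha(s-2/n)\le N_\alpha(s-)\le N_\alpha(s)\le\tilde N_\alpha(s+2/n).
\end{equation}
For $\operatorname{Re}z<1$ we have $\int e^{(z-1)s}N_\alpha(s)\,ds=\Phi_\alpha(z)/(1-z)$. Fourier inversion on the line $z=\xi+it$ gives
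\begin{equation}\label{inv}
I_\alpha(s):=e^{-s}\tilde N_\alpha(s)=\frac1{2\pi}\int_{-\infty}^{\infty}e^{-zs}\Phi_\alpha(z)\,w(z)\,dt,
\end{equation}
where
\[
w(z)=\frac1{1-z}\Big[\frac{\sinh((1-z)/n)}{(1-z)/n}\Big]^2 .
\]
For $|\xi|\le1/2$ we have $w=O(\min\{1,|t|^{-1},n^2|t|^{-3}\})$.

Put $\sigma=\sqrt C$, which is of order $\sqrt n$. Take
\[
s=S(P)+\sigma x,\qquad|x|\le2\ln n,\qquad\xi=x/\sigma,\qquad|a|\le n^{-1/2}.
\]
Taylor expansion of $L_P$ gives
\begin{equation}\label{W}
W:=e^{-\xi s}\Phi_P(\xi)=(1+o(1))\,e^{-x^2/2}.
\end{equation}
By \eqref{close}, $e^{-\xi(s+a)}\Phi_G(\xi)=O(W)$. We compare $I_P(s)$ with $I_G(s+a)$, splitting \eqref{inv} into three ranges.

For $|t|>n^2$, the bound on $w$ shows that both contributions are $O(Wn^{-2})$.

For $t_0<|t|\le n^2$, both are $O(W\sigma^{-3})$ by (R3). For $G$ we use \eqref{PhiG} and apply (R3) on the line with real part $\theta+(1-\theta)\xi$.

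For $|t|\le t_0$, \eqref{t0} gives
\[
\operatorname{Re}L_\tau(\xi+it)-L_\tau(\xi)=-\int_0^t(t-y)\operatorname{Re}L_\tau''(\xi+iy)\,dy\le-\sigma^2t^2/4 .
\]
So the integrand for $P$ is $O(We^{-\sigma^2t^2/4})$. Moreover $L_P'(\xi)-s=O(\ln^2n)$. With $t=y/\sigma$ and $y$ bounded, the integrand divided by $W$ therefore tends uniformly to $e^{-y^2/2}$. Together with the other two ranges this gives
\[
I_P(s)=(1+o(1))\,\frac W{\sigma\sqrt{2\pi}} .
\]
In the same range the integrand for $G$ is that for $P$ multiplied by
\[
\exp[L_G(z)-L_P(z)-az]=1+O(|z|^2+1/n).
\]
Integrating, we find $I_G(s+a)-I_P(s)=O(W(1+x^2)\sigma^{-3})$. In other words,
\[
\tilde N_G(s+a)=e^a\,\tilde N_P(s)\,\big[1+O((1+x^2)/n)\big],
\]
with a constant independent of $a$.

Now let $a$ be a sufficiently large positive or negative multiple of $(1+x^2)/n$, and use \eqref{sand}. For $|x|\le\ln n$ we obtain
\begin{equation}\label{count}
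N_G(s-\delta_x)\le N_P(s-)\le N_P(s)\le N_G(s+\delta_x),\qquad\delta_x=O((1+x^2)/n).
\end{equation}

\medskip\noindent\emph{Step 4: summation.}
Write $-\ln P_r=S(P)+\sigma x_r$ and $u_r=\ln(P_r/G_r)$. Then
\[
\Ds(P\|G)=\sum_r(P_ru_r-P_r+G_r).
\]
At $s=-\ln P_r$ we have $N_P(s-)<r\le N_P(s)$. If $|x_r|\le\ln n$, \eqref{count} thus gives $|u_r|\le\delta_{x_r}$. The $r$th term is then $P_r(u_r-1+e^{-u_r})\le P_ru_r^2$. The sums $\sum_rP_re^{\pm x_r}=\exp[L_P(\pm1/\sigma)\mp S(P)/\sigma]$ are bounded, hence so is $\sum_rP_rx_r^4$. These terms therefore total $O(n^{-2})$.

Consider the remaining $r$, including those with $P_r=0$. By \eqref{count} at $x=\pm\ln n$, they satisfy $|-\ln G_r-S(P)|\ge\sigma\ln n-1$. Chernoff's bound with $\xi=\pm\ln n/\sigma$, together with \eqref{W} and \eqref{close}, shows that their total weight under either $P$ or $G$ is $O(e^{-(\ln n)^2/2})$. Each term is at most $P_r\ln(1/G_r)+G_r$, and $\ln(1/G_r)$ is bounded by a power of $n$. These terms total $o(n^{-2})$, which completes the proof. \hfill$\square$

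\medskip
In the Gaussian model of \cite{RAM}, attainability is obtained only when $\rho$ or $\rho'$ is maximally mixed. In the first case that formula has a further term of order $1/C$, proportional to the variance of $-\ln\rho'$. Proposition \prop2 covers general pairs of states, and no such term occurs.

\bigskip
Next let $c_q$ be the largest heat capacity of a $q$-level particle, so that $c_2=c_*$. It is attained by a non-degenerate ground level and a $(q-1)$-fold excited level, at some gap $\omega_q>0$ \cite{RW2}.

\medskip
\prop3 Let the memory consist of a fixed number of $q$-level particles. Let $\rho$ be arbitrary, and let $\rho'$ be a product state with eigenvalues at least $\exp(-n^\gamma)$. Over all reservoirs of $n$ non-interacting $q$-level particles and all processes taking $\rho$ to $\rho'$,
\[
\inf\Sigma=\frac{\Delta^2}{2nc_q}+O\Big(\frac{\ln n}{n^2}\Big).
\]

\medskip
Every such reservoir satisfies (R1) and has $X:=nc_q-C\ge0$. Use \eqref{sort} and \eqref{pyth} with $\theta=\Delta/(nc_q)$. For any $\rho'$ this gives
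\begin{equation}\label{low}
\Sigma\ge\frac{\Delta^2}{2nc_q}+\frac{\Delta^2X}{2n^2c_q^2}+\frac12\Ds(P\|G)-O(n^{-2}),
\end{equation}
which contains the lower bound.

For the upper bound, a fixed number of particles form the copy of the memory; this is where we need $\rho'$ to be a product. Others form a vernier with $\omega_0=\omega_q$ and $l_0=1$. All the rest have gap $\omega_q$. Since $\omega_q$ is a smooth maximum, a particle of gap $\omega_q(1+2^{-l})$ loses only $O(4^{-l})$ of heat capacity. Thus $X=O(\ln n)$, and \prop2 applies. \hfill$\square$

\bigskip
The last proposition is the precise form of [ N ].

\medskip
\prop4 Fix $\gamma>0$. Uniformly for $\exp(-n^\gamma)\le\varepsilon\le n^{-3}$, and with $A$ and $B$ given by \eqref{AB},
\[
S_{\rm g}(n,\varepsilon)=\ln2+\frac An+(B+o(1))\frac{\ln n}{n^2}.
\]

\medskip
Take $\rho=\mathbf 1/2$. The error condition gives $\Delta=\ln2-O(n^{-3}\ln n)$. By \eqref{blind} and the remark after it, it suffices to bound $\Sigma$.

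\medskip\noindent\emph{Lower bound.}
We may assume $\Sigma\le A/n+B\ln n/n^2$, since otherwise there is nothing to prove. Let $\theta=\Delta/(nc_*)$. Then \eqref{low} gives
\begin{equation}\label{apriori}
X=O(\ln n),\qquad\Ds(P\|G)=O(n^{-2}\ln n).
\end{equation}

Fix $j\ge1$ and put $t=jt_*$. A qubit of gap $\omega$ has $\Phi(it)=e^{f(\omega)}$, where
\[
f(\omega)=(it-1)\ln(1+e^{-\omega})+\ln(1+e^{-(1-it)\omega}),
\]
\[
f'(\omega)=(1-it)\Big[\frac1{1+e^{\omega}}-\frac1{1+e^{(1-it)\omega}}\Big].
\]
The function $f$ is smooth on $[0,\infty)$, and $f'$ and $f''$ decay exponentially. Also $f'(\omega_*)=0$, because $e^{it\omega_*}=1$. Hence $\omega f'(\omega)=O(\sqrt{d(\omega)})$.

In the state $G$ every gap is multiplied by $1-\theta$. By Taylor's theorem, the Cauchy--Schwarz inequality and \eqref{apriori},
\[
\sum_i\big[f((1-\theta)\omega_i)-f(\omega_i)\big]=O\big(\theta\sqrt{nX}+n\theta^2\big)=o(1).
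\]
The memory factor of $G$ tends to a pure state, so its $\Phi(it)$ tends to $1$. Therefore
\begin{equation}\label{diff}
\Phi_P(it)-\Phi_G(it)=\Phi_\tau(it)\,[\,2^{it}-1+o(1)\,].
\end{equation}

Here $2^{it}\ne1$, because $\omega_*/\ln2$ is irrational. If it were rational, $e^{\omega_*}$ would be algebraic, and so would $\omega_*=2(e^{\omega_*}+1)/(e^{\omega_*}-1)$. This contradicts the Hermite--Lindemann theorem.

Equations \eqref{ff}, \eqref{apriori} and \eqref{diff} now give $K(jt_*)=O(n^{-2}\ln n)$. By \eqref{dg},
\[
\sum_ig_j(\omega_i)\ge(2-o(1))\ln n .
\]
This holds simultaneously for $j\le J$, for any fixed $J$. The counting measure of the gaps, divided by the right side, is thus admissible in the definition of $\lambda_J$. So $X\ge(2-o(1))\lambda_J\ln n$. Insert this in \eqref{low} and let $J\to\infty$.

\medskip\noindent\emph{Upper bound.}
Fix $\delta>0$. Set aside one qubit of zero gap for the unifying step, and one in the state $\rho'=\operatorname{diag}(1-\varepsilon,\varepsilon)$ as the copy of the memory. The other $n-2$ qubits form $\tau$, in three groups.
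\begin{itemize}
\item[(i)] A vernier with $\omega_0=\omega_*$. It loses $O(4^{-l_0}\ln n)$ of heat capacity, and we fix $l_0$ so that this is at most $\delta\ln n$.
\item[(ii)] Put $J=2^{l_0}$, and choose $\nu$ admissible for $\lambda_J$ with cost at most $\lambda+\delta$. Take $\lceil(2+\delta)\nu(\omega)\ln n\rceil$ qubits of each gap $\omega$ in its support.
\item[(iii)] The remaining $n-O(\ln^2n)$ qubits have gap $\omega_*$.
\end{itemize}

Conditions (R1) and (R2) clearly hold. To check (R3), we bound the ratio $|\Phi_\tau(\xi+it)|/\Phi_\tau(\xi)$. For $t>Jt_*$ it is at most $n^{-2}$ by \eqref{vern}. If $t$ is at distance at least $\ln n/\sqrt n$ from every multiple of $t_*$, then \eqref{one} for group (iii) makes it smaller than every power of $n$.

The remaining $t$ lie within $\ln n/\sqrt n$ of one of $t_*,\dots,Jt_*$. There, by \eqref{one} and continuity in $\xi$ and $t$, group (ii) bounds the squared ratio by $\exp[-(2+\delta-o(1))\ln n]$. These $t$ contribute $O(n^{-3/2-\delta/4}\ln n)$ to the integral. So (R3) holds.

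Finally, $X=nc_*-C\le[(2+\delta)(\lambda+\delta)+\delta]\ln n+O(1)$. By \prop2, the sorting process has
\[
\Sigma=\frac{\Delta^2}{2(nc_*-X)}+O(n^{-2})=\frac An+\frac{(\ln2)^2X}{2c_*^2n^2}+O(n^{-2}).
\]
Letting $\delta\to0$ gives the coefficient $B$. \hfill$\square$

\section{Concluding remarks}

The entropy $k\ln2$ of [ IF ] is the first term of an expansion. The second is set by the heat capacity of the reservoir, and is less than half of what sequential contact with the qubits allows. The third is set by the revivals of the form factor, which no continuous density of states describes.

The optimal process is collective, but it is not exponentially complex. By continuity, the atoms of $\nu$ can be taken to be dyadic multiples of $\omega_*$. The energy of $\tau$ then takes polynomially many values. Configurations can be ranked and unranked by dynamic programming, as in enumerative coding \cite{Co}. Bennett's construction \cite{Be} turns this into a reversible circuit of polynomial size, whose work bits are returned exactly to zero.

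Some questions remain. We have no closed form for $\lambda$, although \eqref{lam} determines it to any accuracy from finitely many constraints. For $q\ge3$ we have only an upper bound on the order of the third term. We have also placed no limit on the duration of the process.

\end{document}
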